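\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb{R}^d}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\Z}{\mathbb{Z}^d}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\bd}{\bar\delta}

\begin{document}

\title[Operator-valued pseudo-differential operators]{Sharp mapping properties of operator-valued pseudo-differential operators of type $(\rho,\delta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all parameters $0\le\rho,\delta\le1$, $0<p\le\infty$ and $n,\alpha\in\mathbb R$ for which every operator-valued symbol in $S^n_{\rho,\delta}$ gives a bounded operator on the column Triebel-Lizorkin space $F_p^{\alpha,c}(\R,\M)$. In particular, the forbidden class $S^0_{1,1}$ has this property exactly when $\alpha>d(1/p-1)_+$, with no hypothesis on adjoints. For $\delta<1$ the critical order is always attained on column spaces. If $p\neq2$ and $\M$ contains arbitrarily large matrix algebras, it is never attained on row spaces or on noncommutative $L_p$-spaces. We give applications to the usual and quantum tori.
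\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

A pseudo-differential operator on $\R$ is a Fourier multiplier whose symbol may vary from point to point:
\begin{equation}\label{def-T}
T_\sigma f(x)=\int_{\R}\sigma(x,\xi)\widehat f(\xi)e^{2\pi\ii x\cdot\xi}\,d\xi .
\end{equation}
Symbols are sorted into H\"ormander's classes $S^n_{\rho,\delta}$, defined by the inequalities
\begin{equation}\label{def-S}
|\partial_x^\gamma\partial_\xi^\beta\sigma(x,\xi)|\le C_{\gamma,\beta}(1+|\xi|)^{n+\delta|\gamma|-\rho|\beta|}.
\end{equation}
A basic problem is to find the largest order $n$ for which these operators preserve a given function space. For scalar symbols it has a long history. When $\delta\le\rho$ and $\delta<1$, the critical order is $-d(1-\rho)|\frac12-\frac1p|$ on $L_p$ \cite{CV,Fef}, on local Hardy spaces \cite{PS} and on Triebel-Lizorkin spaces \cite{Park1,Park3}. A further loss occurs when $\delta>\rho$, see \cite{Hor,AH,Wang}. The case $\delta=1$ is singular, since $S^0_{1,1}$ contains operators that are unbounded on $L_2$ \cite{Ching}. It is studied for instance in \cite{Runst,Joh,Park2,GZ}.

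A noncommutative calculus was introduced by Connes \cite{Connes}. Its $L_p$-theory came much later, after the operator-valued Hardy spaces of Mei \cite{Mei} and the Triebel-Lizorkin spaces of \cite{XXY,XX1}. Let $\M$ be a semifinite von Neumann algebra. Let $\sigma$ take values in $\M$, with the operator norm in \eqref{def-S}, and write $T^c_\sigma$ for the operator \eqref{def-T}, in which $\sigma$ multiplies from the left. We say that a class \emph{acts on} a space if $T_\sigma^c$ is bounded on that space for every $\sigma$ in the class. Xia and Xiong \cite{XX2} proved that $S^0_{1,\delta}$ acts on the column space $F_p^{\alpha,c}(\R,\M)$ if $\delta<1$ and $1\le p\le\infty$, and that $S^0_{1,1}$ acts on $F_1^{\alpha,c}(\R,\M)$ if $\alpha>0$. Their Triebel-Lizorkin theorem for $S^0_{1,1}$ with $1<p<\infty$ assumes that the adjoint also has a symbol in $S^0_{1,1}$. For $\rho<1$ they obtained an $L_2$-estimate.

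Here we solve the problem on column spaces for all $0\le\rho,\delta\le1$, $0<p\le\infty$ and $n,\alpha\in\mathbb R$. Put
\begin{equation}\label{def-kappa}
\kappa=d(1-\rho)\Big|\frac12-\frac1p\Big|+\frac{d(\delta-\rho)_+}{\max(p,2)},\qquad s_p=d\Big(\frac1p-1\Big)_+ .
\end{equation}
If $\delta<1$, then $S^n_{\rho,\delta}$ acts on $F_p^{\alpha,c}(\R,\M)$ if and only if $n\le-\kappa$ (Theorem \ref{thm-regular}). If $\delta=1$, the critical order is $-\kappa-(\rho s_p-\alpha)_+$, and Theorem \ref{thm-forbidden} says exactly when it is attained. In particular, $S^0_{1,1}$ acts on $F_p^{\alpha,c}(\R,\M)$ if and only if $\alpha>s_p$. So for $\alpha>0$ the assumption on the adjoint in \cite{XX2} can be dropped in the whole range $1\le p\le\infty$.

The column structure is essential at the critical order. Let $\delta<1$ and $p\ne2$, and let $\M$ be $B(\ell_2)$ or an algebra of type II. Then $S^n_{\rho,\delta}$ acts on the row space, or on $L_p(L_\infty(\R)\overline\otimes\M)$ with $1<p<\infty$, if and only if $n<-\kappa$ (Theorem \ref{thm-row}). Thus Fefferman's endpoint theorem on $L_p$ fails for operator-valued symbols, whatever the value of $\rho$. For $\rho=1$ this corresponds to the known failure of $L_p$-estimates for singular integrals with noncommuting kernels \cite{Parcet,HLMP}. We do not treat row spaces when $\delta=1$.

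The boundedness results pass to the usual and quantum tori, where we do not discuss optimality of the order. Gonz\'alez-P\'erez, Junge and Parcet \cite{GJP} developed an $L_p$-theory on quantum Euclidean spaces and tori for smaller classes $\Sigma^n_{\rho,\delta}\subset S^n_{\rho,\delta}$, with non-optimal orders when $\rho<1$. We show that some such restriction is unavoidable: on an irrational quantum torus, $S^0_{1,\delta}$ does not act on $L_p$ if $\delta>0$ and $p\ne2$. Sharp noncommutative endpoint estimates for a particular family of scalar multipliers, the Schr\"odinger groups, were obtained in \cite{FHW}.

The proofs use neither atoms nor symbolic calculus. Each dyadic piece of $T_\sigma^c$ satisfies a pointwise inequality between local square functions, in the order of $\M$. The pieces are then summed by a trace inequality which trades the radius of a local square function against a weight. The underlying device, telescoping against negative powers of partial square functions, comes from noncommutative martingale theory \cite{PX1,BCPY}. Our counterexamples are variations on the wave packet constructions of Ching \cite{Ching} and H\"ormander \cite{Hor}.

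Section \ref{sec-prelim} contains the definitions of the spaces and the square function estimates. Section \ref{sec-pdo} introduces the operators and proves the pointwise inequality. Section \ref{sec-blocks} gives upper and lower bounds for dyadic pieces. The cases $\delta<1$ and $\delta=1$ are settled in Sections \ref{sec-regular} and \ref{sec-forbidden}, and Section \ref{sec-app} deals with tori.

For numbers or positive operators, $A\lesssim B$ means $A\le CB$, and $A\approx B$ means that also $B\lesssim A$. The constant may depend on $d,p,\alpha,n,\rho,\delta$, on fixed auxiliary data and on finitely many constants in \eqref{def-S}. It does not depend on $\M$, on the functions or on the dyadic scales. We write $s\wedge t=\min(s,t)$, and $[t]$ is the integer part of $t$.

\section{Preliminaries on noncommutative square functions}\label{sec-prelim}

Fix $0<p\le\infty$ and an even integer $N>2d/(p\wedge1)$. For $t\ge0$ let
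$$\omega_t(x)=c_N2^{td}(1+2^t|x|)^{-N},$$
normalized to have integral one. We shall use the following elementary estimates without comment:
\begin{equation}\label{omega}
\omega_s*\omega_t\approx\omega_{s\wedge t},\qquad \omega_s\le2^{(s-t)_+d}\omega_{s\wedge t},\qquad \omega_s\le2^{N|s-t|}\omega_t .
\end{equation}

\subsection{Noncommutative $L_p$-spaces}
Let $\M\neq0$ be a von Neumann algebra on a Hilbert space $H$, with a normal semifinite faithful trace $\tau$. Let $\N=L_\infty(\R)\overline\otimes\M$. For functions, $\|\cdot\|_p$ is the (quasi-)norm of $L_p(\N)$, and $|u|^2=u^*u$.

We recall some standard facts, see \cite{FK,PX2}. H\"older's inequality holds for all positive exponents, and $\|\cdot\|_p^{p\wedge1}$ is subadditive. On positive operators the increasing function $a\mapsto\tau(a^q)$ is concave and subadditive if $0<q\le1$, and superadditive if $q\ge1$. For $0\le q\le1$ the map $a\mapsto a^q$ preserves the order and $a\mapsto a^{-q}$ reverses it.

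The letter $e$ denotes a projection of finite trace, and inverses are taken in $e\M e$. If $0\le a\le b$ in $e\M e$ and $b$ is invertible, differentiation along the segment from $a$ to $b$ gives
\begin{equation}\label{telescope}
q\,\tau\big((b-a)b^{q-1}\big)\le\tau(b^q)-\tau(a^q),\qquad0<q\le1 .
\end{equation}
For scalar $\psi$, the operator Cauchy-Schwarz inequality reads
\begin{equation}\label{CS}
|\psi*u|^2\le\|\psi\|_1\,|\psi|*|u|^2 .
\end{equation}
Put $\|u\|_{p,t}=\|(\omega_t*|u|^2)^{1/2}\|_p$. Concavity and Minkowski's inequality give, respectively,
\begin{equation}\label{Jensen}
\|u\|_p\le\|u\|_{p,t}\quad(p\le2),\qquad\|u\|_{p,t}\le\|u\|_p\quad(p\ge2).
\end{equation}

We need Mei's maximal inequality \cite[Chapter 3]{Mei}; see also \cite[Section 4]{CXY}. It states that if $1<r\le\infty$ and $0\le w\in L_r(\N)$, then all the centered ball averages of $w$ are majorized by a single $W$ with $\|W\|_r\lesssim\|w\|_r$. In particular $\omega_t*w\le W$ for all $t$. By duality, for positive $a_j$ and arbitrary $t_j\geq0$,
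\begin{equation}\label{dualmax}
\Big\|\sum_j\omega_{t_j}*a_j\Big\|_q\lesssim\Big\|\sum_ja_j\Big\|_q,\qquad1\le q<\infty .
\end{equation}

\subsection{Triebel-Lizorkin spaces}
Let $\widehat\varphi_0$ be smooth and real, equal to $1$ for $|\xi|\le\frac54$ and to $0$ for $|\xi|\ge\frac32$. Put $\widehat\varphi_j=\widehat\varphi_0(2^{-j}\cdot)-\widehat\varphi_0(2^{1-j}\cdot)$ for $j\ge1$, and $\Delta_jf=\varphi_j*f$. On the annulus
$$\Gamma_j=\{\tfrac34\,2^j\le|\xi|\le\tfrac54\,2^j\}$$
we have $\widehat\varphi_j=1$, and the other $\widehat\varphi_k$ vanish there. A sequence $(f_j)_{j\ge0}$ is called \emph{band-limited} if $\widehat f_j$ is supported in $\{|\xi|\le2^{j+1}\}$. By \eqref{CS},
\begin{equation}\label{band}
|\Delta_ju|^2\lesssim\omega_j*|u|^2,\qquad\text{and}\qquad|f_j|^2\lesssim\omega_j*|f_j|^2\ \text{ if $(f_j)$ is band-limited}.
\end{equation}
For a sequence $(u_j)_{j\ge0}$ set
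$$\|(u_j)\|_{(p)}=\Big\|\Big(\sum_j|u_j|^2\Big)^{1/2}\Big\|_p\quad(p<\infty),\qquad
\|(u_j)\|_{(\infty)}=\sup_{\ell\in\mathbb N_0}\Big\|\omega_\ell*\sum_{j\ge\ell}|u_j|^2\Big\|_\infty^{1/2}.$$
Terms with a negative index are zero. The functional $\|\cdot\|_{(p)}^{p\wedge1}$ is subadditive, and
\begin{equation}\label{embed}
\|(u_j)\|_{(p)}^{p\wedge2}\le\sum_j\|u_j\|_p^{p\wedge2},\qquad\sup_j\|f_j\|_p\lesssim\|(f_j)\|_{(p)}
\end{equation}
for band-limited $(f_j)$. If $p\ge2$, the supremum may be replaced by the $\ell_p$-norm. From \eqref{dualmax} and \eqref{band} for $p\geq2$, and by duality for $p<2$, we get for arbitrary indices $k_j$
\begin{equation}\label{Stein}
\|(\Delta_{k_j}u_j)\|_{(p)}\lesssim\|(u_j)\|_{(p)},\qquad1<p<\infty .
\end{equation}

The column and row norms are
$$\|f\|_{F_p^{\alpha,c}}=\|(2^{j\alpha}\Delta_jf)\|_{(p)},\qquad\|f\|_{F_p^{\alpha,r}}=\|f^*\|_{F_p^{\alpha,c}}.$$
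For $p\ge1$ they define, up to equivalence of norms, the spaces of \cite{XX1,XX2}. The mixture space $F_p^\alpha$ is the sum of the two spaces if $1\le p\le2$ and their intersection if $p>2$. One has $F_p^0=L_p(\N)$ for $1<p<\infty$ \cite[Section 1]{XX2}.

A \emph{test function} is a Schwartz function $f:\R\to\M$ such that $f=fe$ for some projection $e$ of finite trace. Test functions are dense in the above spaces when $1\le p<\infty$. For $p<1$ we define the spaces as the completions of the test functions.

\subsection{Local square functions}
In this subsection $u$, $u_j$ and $f_j$ are test functions with a common projection $e$; if $p=\infty$, they may be any bounded continuous functions. By monotone convergence it suffices to treat finite sequences. The following lemma drives all our estimates for $p<2$.

\begin{lem}\label{lem-trace}
Let $0<q\le1$ with $Nq>d$. Let $a_0,\dots,a_J\in L_q(\N)$ be bounded positive $e\M e$-valued functions with $a_j\le C_0\,\omega_j*a_j$. Put $A_j=\sum_{i\le j}a_i$ and $\mu_j=\|A_j\|_q^q-\|A_{j-1}\|_q^q$. Then
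\begin{align}
\Big\|\sum_{j\ge m}\omega_{j-m}*a_j\Big\|_q^q&\lesssim2^{md(1-q)}\|A_J\|_q^q,&&m\in\mathbb N_0,\label{trace1}\\
\|\omega_t*a_j\|_q^q&\lesssim2^{-(j-t)dq}\sum_{i\le j}2^{(i-t)_+d}\mu_i,&&0\le t\le j.\label{trace2}
\end{align}
\end{lem}

\begin{proof}
Let $(t_i)$ be nondecreasing with $0\le t_i\le i$. Put $\lambda_i=C_02^{(i-t_i)d}$, so that $a_i\le\lambda_i\omega_{t_i}*a_i$. We claim that $B=\sum_{i\le j}\lambda_i\omega_{t_i}*a_i$ satisfies
\begin{equation}\label{claim}
\|B\|_q^q\lesssim\sum_{i\le j}\lambda_i\mu_i .
\end{equation}
The choice $t_i=(i-m)_+$, $j=J$ then gives \eqref{trace1}. The choice $t_i=i\wedge t$ gives \eqref{trace2}, if we keep only the last term of $B$.

Let $v_i(x)=(1+2^{t_i}|x|)^{-N}$. For $k\le i$ we have $\omega_{t_k}(x-z)\ge v_i(x-y)\omega_{t_k}(y-z)$. Hence, for $i\le j$ and $\e>0$,
$$B(x)+\e\ge v_i(x-y)\Big(\sum_{k\le i}\lambda_k\omega_{t_k}*a_k(y)+\e\Big)\ge v_i(x-y)(A_i(y)+\e).$$
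The power $q-1$ reverses this inequality. Using also \eqref{telescope}, we obtain
\begin{align*}
\tau\big(B(x)(B(x)+\e)^{q-1}\big)&=\sum_{i\le j}\lambda_i\int\omega_{t_i}(x-y)\,\tau\big(a_i(y)(B(x)+\e)^{q-1}\big)\,dy\\
&\lesssim\sum_{i\le j}\lambda_i\int2^{t_id}v_i(x-y)^q\,\tau\big(a_i(y)(A_i(y)+\e)^{q-1}\big)\,dy\\
&\lesssim\sum_{i\le j}\lambda_i\int2^{t_id}v_i(x-y)^q\,\tau\big((A_i(y)+\e)^q-(A_{i-1}(y)+\e)^q\big)\,dy .
\end{align*}
Since $Nq>d$, the integral of $2^{t_id}v_i^q$ is a finite constant. Let $\e\to0$ and then integrate in $x$ to get \eqref{claim}.
\end{proof}

For $0\le\rho\le1$ define
$$[u]_{j,\rho}=2^{(1-\rho)jd(\frac12-\frac1p)}\|u\|_{p,\rho j}.$$
For $p\ge1$, the first inequality below is a form of the Lusin characterization in \cite{XX1}. The inequalities with $\rho<1$ are localized noncommutative versions of the Jawerth-Franke embeddings. Part (ii) is close in spirit to the scalar estimate of \cite{PRS}.

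\begin{prop}\label{prop-JF}
\begin{enumerate}[\rm(i)]
\item Let $0<p\le2$ and let $(f_j)$ be band-limited. Then
$$\Big\|\Big(\sum_j\omega_j*|f_j|^2\Big)^{1/2}\Big\|_p\lesssim\|(f_j)\|_{(p)},\qquad[f_j]_{j,\rho}\lesssim\|f_j\|_p .$$
If $\rho<1$, then also $\sum_j[f_j]_{j,\rho}^p\lesssim\|(f_j)\|_{(p)}^p$.
\item Let $2\le p\le\infty$ and $\rho<1$. Then $\|(\Delta_ju_j)\|_{(p)}\lesssim\big\|([u_j]_{j,\rho})_j\big\|_{\ell_p}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Apply Lemma \ref{lem-trace} with $q=p/2$ and $a_j=|f_j|^2$. The first inequality is \eqref{trace1} with $m=0$. By \eqref{trace2} with $t=\rho j$,
$$[f_j]_{j,\rho}^p\lesssim\sum_{i\le j}\big(2^{(i-j)d}+2^{-(1-\rho)jd}\big)\mu_i .$$
For a sequence with one nonzero term this is the second inequality. Summing in $j$ gives the third, because $\sum_i\mu_i=\|(f_j)\|_{(p)}^p$.

(ii) Let $p<\infty$ and $\|(h_j)\|_{(p')}\le1$. H\"older's inequality for columns gives
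$$\Big|\int\tau(h_j^*\Delta_ju_j)\Big|=\Big|\int\tau\big(\omega_{\rho j}*((\Delta_jh_j)^*u_j)\big)\Big|\le\|\Delta_jh_j\|_{p',\rho j}\,\|u_j\|_{p,\rho j}.$$
The normalizing factors in $[\,\cdot\,]_{j,\rho}$ for $p$ and for $p'$ are reciprocal. So the assertion follows from H\"older's inequality in $j$, part (i) for $p'$, and \eqref{Stein}.

If $p=\infty$ and $j\ge\ell$, then
$$\omega_\ell*|\Delta_ju_j|^2\lesssim2^{(\ell-\rho j)_+d}\,\omega_\ell*\omega_{\rho j}*|u_j|^2\le\big(2^{(\ell-j)d}+2^{-(1-\rho)jd}\big)[u_j]_{j,\rho}^2 .$$
It remains to sum over $j\ge\ell$.
\end{proof}

By \eqref{CS} and the first inequality in (i), the spaces with $p<1$ do not depend on the choice of $\varphi_0$ either.

An operator with a forbidden symbol can send high frequencies to low ones. The next result measures the cost of this.

\begin{prop}\label{prop-shift}
Let $0<p<2$ and $S=\|(\sum_j\omega_j*|u_j|^2)^{1/2}\|_p$.
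\begin{enumerate}[\rm(i)]
\item $\|\Delta_ku\|_p\lesssim2^{(t-k)_+s_p}\|u\|_{p,t}$ for $t\ge0$.
\item $\|(\Delta_ku_{k+m})_k\|_{(p)}\lesssim(1+m_+)^{1/2}\,2^{m_+s_p}S$ for $m\in\mathbb Z$.
\item If $p<1$, then $\sum_{j\ge k}\|2^{(k-j)s_p}\Delta_ku_j\|_p^p\lesssim S^p$ for every $k$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $q=p/2$.

(i) For $p\ge1$ use Young's inequality and \eqref{Jensen}. For $k\ge t$ we have $\|\Delta_ku\|_p\le\|\Delta_ku\|_{p,t}\lesssim\|u\|_{p,t}$. Let now $p<1$ and $k<t$. Tile $\R$ by cubes $Q$ of side $2^{-t}$. For every $z\in Q$ the Cauchy-Schwarz inequality gives
$$\Big|\int_Q\varphi_k(x-y)u(y)\,dy\Big|^2\lesssim2^{-2td}\omega_k(x-z)^2\;\omega_t*|u|^2(z).$$
Take the trace of the $q$-th power, average over $z\in Q$ and sum over $Q$. This yields
$$\tau\big(|\Delta_ku(x)|^p\big)\lesssim2^{td(1-p)}\int\omega_k(x-z)^p\,\tau\big((\omega_t*|u|^2(z))^q\big)\,dz .$$
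Since $\int\omega_k^p\approx2^{-kd(1-p)}$, assertion (i) follows.

For (ii) and (iii) we first construct weights. Assume that $S=1$ and that $u_j=0$ for $j>J$. Let $c_j$ be obtained by averaging $\omega_j*|u_j|^2$ over the dyadic cubes of side $2^{-j}$. Then $c_j\approx\omega_j*|u_j|^2$, and the mean of $|u_j|^2$ on each such cube is $\lesssim c_j$. To make $c_0$ invertible, we add $\e\mathbf 1_{[0,1]^d}\,e$ to $|u_0|^2$ in its definition, where $\e^q\tau(e)\le1$. Put
$$b_j=\sum_{i\le j}c_i,\qquad w_j=b_j^{1-q},\qquad r=\frac q{1-q},\qquad X_j=\int\tau(|u_j|^2w_j^{-1}).$$
The $w_j$ increase with $j$, and $\|w_J\|_r\lesssim1$. Since $w_j$ is constant on dyadic cubes of side $2^{-j}$, \eqref{telescope} gives
$$\sum_jX_j\lesssim\sum_j\int\tau(c_jb_j^{q-1})\lesssim\|b_J\|_q^q\lesssim1 .$$
Moreover $b_j(y)\lesssim(1+2^j|x-y|)^Nb_j(x)$. Taking the power $1-q$ and using $Nq>d$, we get
\begin{equation}\label{slow}
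\omega_k*w_j\lesssim w_j,\qquad k\ge j .
\end{equation}
For $a\ge0$ and pointwise invertible $W\ge0$, H\"older's inequality applied to $a^{1/2}W^{-1/2}\cdot W^{1/2}$ gives
\begin{equation}\label{Holder}
\|a\|_q\le\|W\|_r\int\tau(aW^{-1}).
\end{equation}
With $W=w_J$ this shows that $\|(u_j)\|_{(p)}\lesssim1$. So (ii) follows from \eqref{Stein} if $p>1$.

From now on let $p\le1$. Then $q<r\le1$ and $d(1/r-1)=2s_p$. With $V=\omega_k*w_j(x)$, write
$$\Delta_ku_j(x)V^{-1/2}=\int\varphi_k(x-y)\big(u_j(y)w_j(y)^{-1/2}\big)\big(w_j(y)^{1/2}V^{-1/2}\big)\,dy .$$
This is the product of a row and a column. The column is bounded in operator norm, because $V^{-1/2}(|\varphi_k|*w_j(x))V^{-1/2}\lesssim1$. Taking $L_2$-norms and integrating in $x$, we find
$$\int\tau\big(|\Delta_ku_j|^2(\omega_k*w_j)^{-1}\big)\lesssim X_j .$$
Combined with \eqref{Holder}, this shows that
\begin{equation}\label{weighted}
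\|(\Delta_{k_j}u_j)_{j\in I}\|_{(p)}^2\lesssim\|W\|_r\sum_{j\in I}X_j\qquad\text{if }\ \omega_{k_j}*w_j\lesssim W\ \text{ for all }j\in I .
\end{equation}

(ii) If $m\le0$, take $W=w_J$ and use \eqref{slow}. If $m\ge1$, let $a_j=w_j-w_{j-m}$ for $m\le j\le J$, and $a_j=0$ for $j<m$. Each $a_j$ is positive and constant on dyadic cubes of side $2^{-j}$, so $a_j\lesssim\omega_j*a_j$. Also $\sum_ja_j\le mw_J$. By \eqref{slow},
$$\omega_{j-m}*w_j\lesssim W:=w_J+\sum_{i\ge m}\omega_{i-m}*a_i .$$
By \eqref{trace1} with exponent $r$, we have $\|W\|_r\lesssim m2^{2ms_p}$. Now apply \eqref{weighted}.

(iii) Here $r<1$. Let $a_i=0$ for $i<k$, $a_k=w_k$, and $a_i=w_i-w_{i-1}$ for $i>k$. The corresponding numbers $\mu_i$ of Lemma \ref{lem-trace}, with exponent $r$, have bounded sum. By \eqref{trace2},
$$\|\omega_k*w_j\|_r^r\le\sum_{l=k}^j\|\omega_k*a_l\|_r^r\lesssim\sum_{i=k}^j2^{(i-k)d(1-r)}\mu_i=:2^{(j-k)d(1-r)}Y_j ,$$
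and $\sum_jY_j\lesssim1$ because $r<1$. Applying \eqref{weighted} with $I=\{j\}$ and $W=\omega_k*w_j$, we get
$$\|2^{(k-j)s_p}\Delta_ku_j\|_p^p\lesssim X_j^qY_j^{1-q}.$$
H\"older's inequality in $j$ finishes the proof.
\end{proof}

\section{Pseudo-differential operators: definitions and a local estimate}\label{sec-pdo}

From now on $S^n_{\rho,\delta}$ is the Fr\'echet space of smooth functions $\sigma:\R\times\R\to\M$ satisfying \eqref{def-S} in the norm of $\M$. For a test function $f=fe$, integration by parts in \eqref{def-T} shows that $\sigma\mapsto T^c_\sigma f$ is continuous from $S^n_{\rho,\delta}$ into the Schwartz space $\mathcal S(\R;\M e)$.

For $p<\infty$, boundedness of $T_\sigma^c$ means the corresponding inequality for test functions. For $p=\infty$, our counterexamples are test functions too, while the positive results hold for all $f$ in the space, with
$$T_\sigma^cf=\sum_{j\ge0}T_\sigma^c\Delta_jf .$$
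Here $\Delta_jf$ is bounded, and on it $\sigma$ can be replaced by a symbol with compact $\xi$-support. Such a symbol acts on bounded functions through a rapidly decreasing kernel. In all the positive cases, Proposition \ref{prop-blocks}(i) below shows that the series converges in the sense of distributions.

\begin{lem}\label{lem-Baire}
If $S^n_{\rho,\delta}$ acts on a column, row or mixture space, then the norms of the operators $T^c_\sigma$ on test functions are uniformly bounded on bounded subsets of $S^n_{\rho,\delta}$.
\end{lem}

\begin{proof}
The function $\sigma\mapsto\|T_\sigma^c\|^{p\wedge1}$ is finite, even, subadditive and lower semicontinuous. By Baire's theorem it is bounded on a neighborhood of $0$, and this neighborhood absorbs bounded sets.
\end{proof}

The next lemma is the only place where the positive results use that the symbol multiplies from the left. Its proof is the classical argument of freezing the space variable.

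\begin{lem}\label{lem-local}
Let $s\ge t\ge0$. Let $a(x,\xi)$ be a smooth $\M$-valued function with compact $\xi$-support such that
$$\|\partial_x^\gamma\partial_\xi^\beta a(x,\xi)\|\le2^{s|\gamma|-t|\beta|},\qquad|\gamma|\le d,\quad|\beta|\le N .$$
Then every bounded continuous $u:\R\to\M$ satisfies
$$\omega_s*|T_a^cu|^2\lesssim2^{(s-t)d}\,\omega_t*|u|^2 .$$
\end{lem}

\begin{proof}
Testing the inequality on a vector of $H$, we may assume that $u$ is $H$-valued and that $|\cdot|$ is the norm of $H$.

Suppose first that $a=a(\xi)$. We claim that
\begin{equation}\label{mult}
\omega_t*|T_a^cu|^2(x)\lesssim\omega_t*|u|^2(x).
\end{equation}
By translation and dilation we may take $x=0$ and $t=0$. By Plancherel's formula, \eqref{mult} then says that multiplication by $a$ is bounded on the Sobolev space $W_2^{-N/2}(\R;H)$. This is true, since the adjoint operator, multiplication by $a^*$ on $W_2^{N/2}(\R;H)$, is bounded by Leibniz' rule.

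In general put $U(z,y)=T^c_{a(z,\cdot)}u(y)$, so that $T_a^cu(y)=U(y,y)$. Let $B$ be the ball with center $x$ and radius $2^{-s}$. Sobolev's inequality in $z$ gives
$$|U(y,y)|^2\lesssim\sum_{|\gamma|\le d}\frac1{|B|}\int_B\big|2^{-s|\gamma|}\partial_z^\gamma U(z,y)\big|^2dz,\qquad y\in B .$$
Integrate over $y\in B$, using $\mathbf 1_B(y)\lesssim2^{-td}\omega_t(x-y)$, and apply \eqref{mult} for each $z$. We obtain
$$\frac1{|B|}\int_B|T_a^cu|^2\lesssim2^{(s-t)d}\,\omega_t*|u|^2(x).$$
Convolving both sides with $\omega_s$ gives the result.
\end{proof}

\section{The action of pseudo-differential operators on dyadic blocks}\label{sec-blocks}

Throughout the rest of the paper we write
$$\bd=\max(\rho,\delta),\qquad\nu=n+\frac d2(\bd-\rho).$$
A direct computation from \eqref{def-kappa} gives
\begin{equation}\label{nu}
n+\kappa=\nu+\begin{cases}d(1-\rho)(\frac1p-\frac12),&p\le2,\\[2pt] d(1-\bd)(\frac12-\frac1p),&p\ge2.\end{cases}
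\end{equation}

\subsection{Upper estimates}
Fix $\sigma\in S^n_{\rho,\delta}$ and a function $f$ as in Section \ref{sec-pdo}. Put
$$f_j=2^{j\alpha}\Delta_jf,\qquad g_{k,j}=2^{k\alpha}\Delta_kT_\sigma^c\Delta_jf .$$
Since $2^{k\alpha}\Delta_kT^c_\sigma f=\sum_jg_{k,j}$, we have
\begin{equation}\label{sum}
\|T_\sigma^cf\|_{F_p^{\alpha,c}}^{p\wedge1}\le\sum_{m\in\mathbb Z}\|(g_{k,k+m})_k\|_{(p)}^{p\wedge1}\le\sum_{k,j}\|g_{k,j}\|_p^{p\wedge1}.
\end{equation}
Define
$$\e_m=\begin{cases}2^{-m\alpha}&\text{if }\delta=1\text{ and }m\ge0,\\2^{-L|m|}&\text{otherwise}.\end{cases}$$
The estimates below hold for every $L>0$, with constants depending on $L$. Hence, in the second case, a factor $2^{C|m|}$ can always be absorbed into $\e_m$.

\begin{lem}\label{lem-pieces}
One can write $g_{k,j}=\Delta_ku_{k,j}$, where $u_{j,j}=T^c_\sigma f_j$ and
\begin{equation}\label{star}
\omega_{\bd j}*|u_{k,j}|^2\lesssim\e_{j-k}^2\,2^{2j\nu}\,\omega_{\rho j}*|f_j|^2 .
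\end{equation}
\end{lem}

\begin{proof}
Let $\sigma_j(x,\xi)=\sigma(x,\xi)\sum_{|i-j|\le1}\widehat\varphi_i(\xi)$. Then $T^c_\sigma f_j=T^c_{\sigma_j}f_j$, and
\begin{equation}\label{sigmaj}
\|\partial_x^\gamma\partial_\xi^\beta\sigma_j\|\lesssim2^{j(n+\delta|\gamma|-\rho|\beta|)} .
\end{equation}
If $|k-j|\le4$, or if $\delta=1$ and $k\le j$, put $\sigma_{k,j}=\sigma_j$.

In the other cases let $l=\max(j,k)$ and $\Phi=\sum_{i\le l-4}\varphi_i$. Put $\sigma_{k,j}=\sigma_j-\Phi*\sigma_j$, with convolution in $x$. The $\xi$-support of $\sigma_j$ is at distance at least $2^{l-3}$ from the support of $\widehat\varphi_k$, while $\widehat\Phi$ is supported in $\{|\xi|<2^{l-3}\}$. Therefore $\Delta_kT^c_{\Phi*\sigma_j}=0$. Since $\Phi$ has integral one and vanishing higher moments, Taylor's formula shows that $\sigma_{k,j}$ satisfies \eqref{sigmaj} with an additional factor $2^{-M(l-\delta j)}$, for any $M$. Note that $l-\delta j\ge(1-\delta)|k-j|$, and that $l-\delta j\ge k-j$.

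In all cases set $u_{k,j}=2^{(k-j)\alpha}T^c_{\sigma_{k,j}}f_j$, and apply Lemma \ref{lem-local} with $s=\bd j$ and $t=\rho j$.
\end{proof}

\begin{prop}\label{prop-blocks}
Put $C_{k,j}=\e_{j-k}\,2^{j(n+\kappa)+(\rho j-k)_+s_p}$.
\begin{enumerate}[\rm(i)]
\item We have $\|g_{k,j}\|_p\lesssim C_{k,j}\|f_j\|_p$. If $p<2$, then also $\|g_{k,j}\|_p\lesssim C_{k,j}[f_j]_{j,\rho}$.
\item Let $n\le-\kappa$, and exclude the case where $p=\infty$ and $0<\rho<1=\delta$. Then
$$\|(g_{k,k+m})_k\|_{(p)}\lesssim\e_m(1+|m|)^{1/2}\,2^{m_+\rho s_p}\|f\|_{F_p^{\alpha,c}},\qquad m\in\mathbb Z .$$
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Case 1: $p<2$.} Convolving \eqref{star} with $\omega_{\rho j}$ and using \eqref{nu}, we get
\begin{equation}\label{ukj}
\|u_{k,j}\|_{p,\rho j}\lesssim\e_{j-k}\,2^{j(n+\kappa)}[f_j]_{j,\rho}.
\end{equation}
So (i) follows from Propositions \ref{prop-shift}(i) and \ref{prop-JF}(i). Note that $(\rho j-k)_+\le\rho(j-k)_+$. If $\rho<1$, then (ii) follows from (i), \eqref{embed} and the bound for $\sum_j[f_j]_{j,\rho}^p$ in Proposition \ref{prop-JF}(i). If $\rho=1$, then $\bd=1$ and $\nu=n\le0$. In this case (ii) follows from Proposition \ref{prop-shift}(ii) applied to $u_j=u_{j-m,j}$, together with \eqref{star} and the first inequality of Proposition \ref{prop-JF}(i).

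\emph{Case 2: $p\ge2$ and $\bd<1$.} We may replace $\omega_{\bd j}$ by $\omega_{\bd k}$ in \eqref{star}, since the cost $2^{N|j-k|}$ is absorbed. By \eqref{Jensen} and \eqref{nu},
$$[u_{k,j}]_{k,\bd}\lesssim\e_{j-k}\,2^{j(n+\kappa)}\|f_j\|_p .$$
Apply Proposition \ref{prop-JF}(ii) with $\bd$ in place of $\rho$. For a sequence with one nonzero term this gives (i). For the sequence $(u_{k,k+m})_k$ it gives (ii), by the $\ell_p$-version of \eqref{embed}.

\emph{Case 3: $p\ge2$ and $\bd=1$.} Now $\nu=n+\kappa$, and \eqref{band} and \eqref{star} give
$$|g_{k,j}|^2\lesssim2^{(k-j)_+d}\,\omega_k*\omega_j*|u_{k,j}|^2\lesssim\e_{j-k}^2\,2^{2j(n+\kappa)}\,\omega_{k\wedge\rho j}*|f_j|^2 .$$
This implies (i). For $p<\infty$ it also implies (ii), by \eqref{dualmax}. For $p=\infty$ we have $\rho\in\{0,1\}$, and
$$\omega_\ell*\sum_{k\ge\ell}|g_{k,k+m}|^2\lesssim\e_m^2\sum_{j\ge\ell+m}\omega_{\ell\wedge\rho j}*|f_j|^2 .$$
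If $\rho=0$, the last sum is at most $\|f\|_{F_\infty^{\alpha,c}}^2$. If $\rho=1$, the same holds for its part with $j\ge\ell$. There are at most $|m|$ other terms, and each is $\lesssim\|f\|_{F_\infty^{\alpha,c}}^2$ by \eqref{embed}.
\end{proof}

\subsection{Lower estimates}\label{sec-examples}
The symbols and functions constructed here are scalar. They serve for every $\M$, after multiplication of the functions by a nonzero projection of finite trace.

Let $c=1/(16d)$ and $\mathbf e=(1,0,\dots,0)$. We fix three Schwartz functions.
\begin{itemize}
\item $\chi$ is even, nonnegative, equal to $1$ for $|\xi|\le c$ and to $0$ for $|\xi|\ge2c$. Its inverse Fourier transform satisfies $\check\chi\gtrsim1$ on $[0,1]^d$.
\item $\phi$ has spectrum in $\{|\xi|\le c^2\}$, and $|\phi|\ge1$ on $[-1/c,1/c]^d$.
\item $\psi$ has spectrum in $(-2,2)^d$, and $\widehat\psi=1$ on $[-1,1]^d$.
\end{itemize}
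For a power of two $M$, let $I_M=\{0,\dots,M-1\}^d$. Let $P_M=\sum_{v\in I_M}r^M_ve^{2\pi\ii v\cdot x}$ be the tensor product of Rudin-Shapiro polynomials, with $P_1=1$. Thus $r_v^M=\pm1$ and $\|P_M\|_\infty\lesssim M^{d/2}$. Consequently $\|P_M\|_{L_p(\T)}\approx M^{d/2}$ for all $p$.

For $j\ge1$ put
$$\lambda=c\,2^{[\rho j]},\qquad D=2^{[\bd j]-[\rho j]},\qquad R=2^{j-[\rho j]},$$
and choose a power of two $K$ with $D\le K\le R$. All four numbers depend on $j$. Let $Z_j=2^j\mathbf e+4\lambda KI_{R/K}$, so that $|Z_j|=(R/K)^d$. The cubes $\zeta+\lambda K(-2,2)^d$ with $\zeta\in Z_j$ are disjoint and lie in $\Gamma_j$. For $\zeta\in Z_j$ and signs $r_v$ define
$$b_\zeta(x,\xi)=\sum_{v\in I_K}r_v\,e^{2\pi\ii\lambda(D[v/D]-v)\cdot x}\,\chi\Big(\frac{\xi-\zeta}\lambda-v\Big),$$
where $[v/D]$ is taken coordinatewise. The summands have disjoint $\xi$-supports, also for different $\zeta$ and $j$. If $\delta\le\rho$, then $D=1$ and $b_\zeta$ does not depend on $x$. If $\delta>\rho$, its frequencies in $x$ are $O(2^{\delta j})$. Hence the finite sums
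\begin{equation}\label{family}
\sum_j\sum_{\zeta\in Z_j}2^{jn}\,b_\zeta\,y_\zeta,\qquad y_\zeta\in\M,\quad\|y_\zeta\|\le1,
\end{equation}
form a bounded subset of $S^n_{\rho,\delta}$. We use two choices of signs and of input functions $h_\zeta$.

\smallskip
\emph{Example A.} Take $r_v=r_v^K$ and $h_\zeta(x)=K^{-d/2}e^{2\pi\ii\zeta\cdot x}\phi(x)P_K(\lambda x)$. Then $|h_\zeta|\lesssim|\phi|$, and
$$T_{b_\zeta}h_\zeta(x)=K^{-d/2}D^d\,e^{2\pi\ii\zeta\cdot x}\phi(x)\sum_{v\in I_{K/D}}e^{2\pi\ii\lambda Dv\cdot x}.$$
The last sum has modulus $\gtrsim(K/D)^d$ on a proportion $\gtrsim(D/K)^d$ of each period. So $\|T_{b_\zeta}h_\zeta\|_p\gtrsim K^{d(\frac12-\frac1p)}D^{d/p}$.

\smallskip
\emph{Example B.} Take $r_v=r^{K/D}_{[v/D]}$ and $h_\zeta(x)=e^{2\pi\ii\zeta\cdot x}\psi(\lambda Kx)$. Then $\widehat h_\zeta=(\lambda K)^{-d}$ on the $\xi$-support of $b_\zeta$, and
$$T_{b_\zeta}h_\zeta(x)=(D/K)^d\,e^{2\pi\ii\zeta\cdot x}\check\chi(\lambda x)P_{K/D}(\lambda Dx).$$
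So $\|h_\zeta\|_p\approx(\lambda K)^{-d/p}$ and $\|T_{b_\zeta}h_\zeta\|_p\gtrsim(D/K)^{d/2}\lambda^{-d/p}$.

\smallskip
In both examples $h_\zeta$ and $T_{b_\zeta}h_\zeta$ have spectrum in $\Gamma_j$, and $T_{b_{\zeta'}}h_\zeta=0$ for $\zeta'\ne\zeta$. Using Example A if $p\ge2$ and Example B if $p<2$, we have
\begin{equation}\label{lower}
\|2^{-j\kappa}T_{b_\zeta}h_\zeta\|_p\gtrsim|Z_j|^{-|\frac12-\frac1p|}\,\|h_\zeta\|_p .
\end{equation}
Take $K=R$, so that $|Z_j|=1$, and let $j\to\infty$. By Lemma \ref{lem-Baire} we obtain the following.

\begin{cor}\label{cor-nec}
Let $0\le\rho,\delta\le1$. If $S^n_{\rho,\delta}$ acts on $F_p^{\alpha,c}(\R,\M)$, then $n\le-\kappa$.
\end{cor}

\section{Regular and exotic symbols}\label{sec-regular}

In this section $\delta<1$. We first consider column spaces.

\begin{thm}\label{thm-regular}
Let $0\le\rho\le1$, $0\le\delta<1$, $0<p\le\infty$ and $n,\alpha\in\mathbb R$. Then $T_\sigma^c$ is bounded on $F_p^{\alpha,c}(\R,\M)$ for every $\sigma\in S^n_{\rho,\delta}$ if and only if
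$$n\le-d(1-\rho)\Big|\frac12-\frac1p\Big|-\frac{d(\delta-\rho)_+}{\max(p,2)}.$$
\end{thm}

\begin{proof}
Since $\e_m=2^{-L|m|}$ with $L$ arbitrary, sufficiency follows from Proposition \ref{prop-blocks}(ii) and \eqref{sum}. Necessity is Corollary \ref{cor-nec}.
\end{proof}

For $p=2$ the column, row and mixture spaces coincide. For other $p$, the last two lose the endpoint.

\begin{thm}\label{thm-row}
Suppose that $\M$ contains systems of nonzero matrix units $(e_{ab})$ of every finite size, with $\tau(e_{aa})<\infty$. Let $0\le\rho\le1$, $0\le\delta<1$, $\alpha\in\mathbb R$ and $p\ne2$. Let $E$ be either $F_p^{\alpha,r}(\R,\M)$ with $0<p\le\infty$, or $F_p^\alpha(\R,\M)$ with $1\le p\le\infty$. Then $S^n_{\rho,\delta}$ acts on $E$ if and only if $n<-\kappa$. This applies in particular to $E=L_p(\N)$ with $1<p<\infty$, $p\neq2$.
\end{thm}

\begin{proof}
If $n<-\kappa$, then $\sum_{k,j}C_{k,j}^{p\wedge1}<\infty$. Since $\|u^*\|_p=\|u\|_p$, the outer inequality in \eqref{sum} holds for $E$ too, and $\sup_j\|f_j\|_p\lesssim\|f\|_E$. So Proposition \ref{prop-blocks}(i) gives boundedness.

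It remains to show that $S^{-\kappa}_{\rho,\delta}$ does not act on $E$. We use Lemma \ref{lem-Baire} and symbols of the form \eqref{family}. Below, $j$ runs over a finite set of $J$ scales and $\zeta$ over $Z_j$. We take matrix units indexed by all these points $\zeta$, and denote one fixed index by $o$. The common factor $\tau(e_{oo})^{1/p}$ is omitted from all norms.

\emph{The case $p>2$.} Use Example A with $K=D$ and $1\le j\le J$. Then $|2^{-j\kappa}T_{b_\zeta}h_\zeta|\approx|Z_j|^{\frac1p-\frac12}|\phi|$ pointwise. Let
$$\sigma=\sum_{j,\zeta}2^{-j\kappa}b_\zeta\,e_{o\zeta},\qquad f=\sum_{j,\zeta}2^{-j\alpha}|Z_j|^{-1/p}h_\zeta\,e_{\zeta\zeta}.$$
As $f$ is diagonal, its column and row norms are both $\lesssim J^{1/p}$. The function $T_\sigma^cf$ is a row matrix, and the square of its row square function is $\approx J|\phi|^2e_{oo}$. Hence the norm of $T_\sigma^c$ on $E$ is $\gtrsim J^{\frac12-\frac1p}$.

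\emph{The case $p<2$.} We arrange that \eqref{lower} holds and that all the $|h_\zeta|$ are equal to one function $h$. If $\rho=1$, then $K=D=R=1$, and Example A with $1\le j\le J$ does this, with $h=|\phi|$. If $\rho<1$, fix a large integer $\ell$. Use Example B with $K=2^{\ell-[\rho j]}$, for those $j$ with $\ell\le j\le2\ell$ and $\bd j\le\ell$. Then $D\le K\le R$ and $h=|\psi(c2^\ell\,\cdot)|$. Since $\bd<1$, the number $J$ of these scales tends to infinity with $\ell$. Let
$$\sigma=\sum_{j,\zeta}2^{-j\kappa}b_\zeta\,e_{\zeta o},\qquad f=\sum_{j,\zeta}2^{-j\alpha}|Z_j|^{-1/2}h_\zeta\,e_{o\zeta}.$$
Then $\|f\|_E\le\|f\|_{F_p^{\alpha,r}}=J^{1/2}\|h\|_p$. The function $g=T^c_\sigma f$ is diagonal, and by \eqref{lower},
\begin{equation}\label{diag}
\Big(\sum_{j,\zeta}\|2^{j\alpha}e_{\zeta\zeta}(\Delta_jg)e_{\zeta\zeta}\|_p^p\Big)^{1/p}\gtrsim J^{1/p}\|h\|_p .
\end{equation}
The left side equals $\|g\|_{F_p^{\alpha,r}}$.

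For the mixture space, observe that $y\mapsto\sum_\zeta e_{\zeta\zeta}ye_{\zeta\zeta}$ is an average of maps $y\mapsto vyv$ with $v=\sum_\zeta\pm e_{\zeta\zeta}$. For $p\ge1$ it is therefore contractive on the column and row spaces. So the left side of \eqref{diag}, as a function of an arbitrary $g$, is a seminorm dominated by both norms, hence by the mixture norm. For either choice of $E$, the norm of $T_\sigma^c$ is thus $\gtrsim J^{\frac1p-\frac12}$.
\end{proof}

\section{Forbidden symbols}\label{sec-forbidden}

Now let $\delta=1$, so that $\kappa=d(1-\rho)/(p\wedge2)$. The blocks $g_{k,j}$ with $k<j$ no longer decay rapidly, and the answer depends on $\alpha$.

\begin{thm}\label{thm-forbidden}
Let $0\le\rho\le1$, $0<p\le\infty$ and $n,\alpha\in\mathbb R$. Put
$$n_*=-\frac{d(1-\rho)}{\min(p,2)}-(\rho s_p-\alpha)_+ .$$
Then $T_\sigma^c$ is bounded on $F_p^{\alpha,c}(\R,\M)$ for every $\sigma\in S^n_{\rho,1}$ if and only if either $n<n_*$, or $n=n_*$ and one of the following holds:
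\begin{enumerate}[\rm(a)]
\item $\alpha>\rho s_p$, and either $p<\infty$ or $\rho\in\{0,1\}$;
\item $\alpha=\rho s_p$, and either $p<1$ and $\rho<1$, or $p=1$ and $\rho=0$;
\item $\alpha<\rho s_p$, $p\le1$ and $(p,\rho)\ne(1,1)$.
\end{enumerate}
\end{thm}

\begin{proof}
Sufficiency is proved in Steps 1--3 and necessity in Steps 4--6. We write $\|f\|$ for $\|f\|_{F_p^{\alpha,c}}$.

\emph{Step 1: the case $n<n_*$, and case} (a). Since $(\rho j-k)_+\le\rho(j-k)_+$, we have $C_{k,j}\le2^{j(n-n_*)-L(k-j)_+}$. If $n<n_*$, we conclude by Proposition \ref{prop-blocks}(i), \eqref{embed} and \eqref{sum}. In case (a) we have $n=-\kappa$. The bound in Proposition \ref{prop-blocks}(ii) then decays geometrically in $|m|$, because $\alpha>\rho s_p$. So \eqref{sum} applies again.

\emph{Step 2: cases} (b) \emph{and} (c) \emph{with $\rho<1$.} Here $p\le1$ and $n+\kappa=\alpha-\rho s_p\le0$. For $k>j$ we have $C_{k,j}\le2^{-L(k-j)}$. For $k\le j$,
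$$\log_2C_{k,j}=k\alpha-s_p\,(k\wedge\rho j).$$
In case (c) this is at most $k(\alpha-\rho s_p)$. In case (b) it equals $-s_p\min\{(1-\rho)k,\rho(j-k)\}$. So $\sup_j\sum_kC_{k,j}^p<\infty$, unless $\rho=\alpha=0$. Outside this exception, Propositions \ref{prop-blocks}(i) and \ref{prop-JF}(i) give
$$\|T^c_\sigma f\|^p\le\sum_{k,j}\|g_{k,j}\|_p^p\lesssim\sum_j[f_j]_{j,\rho}^p\lesssim\|f\|^p .$$
Let $\rho=\alpha=0$. Apply \eqref{mult} with $t=0$ to the finite sums $\sum_k\pm\widehat\varphi_k$, and average over the signs. This gives $\omega_0*\sum_k|\Delta_ku|^2\lesssim\omega_0*|u|^2$. By concavity, $\|u\|_{F_p^{0,c}}\lesssim\|u\|_{p,0}$. Since $T^c_\sigma f=\sum_ju_{j,j}$, \eqref{ukj} yields $\|T_\sigma^cf\|^p\lesssim\sum_j[f_j]_{j,0}^p\lesssim\|f\|^p$.

\emph{Step 3: case} (c) \emph{with $\rho=1$.} Now $p<1$ and $\nu=n=\alpha-s_p<0$. For $j\ge k$, \eqref{star} reads
$$\omega_j*|2^{(j-k)s_p}u_{k,j}|^2\lesssim2^{2kn}\,\omega_j*|f_j|^2 .$$
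Propositions \ref{prop-shift}(iii) and \ref{prop-JF}(i) give $\sum_{j\ge k}\|g_{k,j}\|_p^p\lesssim2^{knp}\|f\|^p$, which is summable in $k$. For $j<k$ we have $C_{k,j}=2^{jn-L(k-j)}$, and the $p$-th powers of these numbers are summable. We conclude by Proposition \ref{prop-blocks}(i) and \eqref{sum}.

\smallskip
For necessity we use Lemma \ref{lem-Baire} and the examples of Section \ref{sec-examples}. Since $\delta=1$, we have $D=K=R$ and $Z_j=\{2^j\mathbf e\}$. We write $b_j,h_j$ for $b_\zeta,h_\zeta$, and $\lambda_j,R_j$ for $\lambda,R$. The sums \eqref{family} remain bounded in $S^n_{\rho,1}$ if $b_j$ is replaced by
$$b_j^0(x,\xi)=e^{-2\pi\ii2^jx_1}b_j(x,\xi).$$

\emph{Step 4: $\alpha>\rho s_p$.} By Corollary \ref{cor-nec}, we only have to exclude the case $n=-\kappa$, $p=\infty$, $0<\rho<1$. Let $\phi_1(x)=x_1\phi(x)$. In Example A, replace $\phi(x)$ by $\phi_1(\lambda_jx)$, and $\chi(\xi)$ by $e^{2\pi\ii\xi_1}\chi(\xi)$. Then
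$$|h_j(x)|\lesssim|\phi_1(\lambda_jx)|,\qquad|2^{-j\kappa}T_{b_j}h_j(x)|\approx|\phi_1(\lambda_jx+\mathbf e)| .$$
Let $f=\sum_j2^{-j\alpha}h_j$ and $\sigma=\sum_j2^{-j\kappa}b_j$, where the sums run over $\ell\le j\le\ell/\rho$. Since $\phi_1(0)=0$ and $\rho>0$, we have $\sum_j|\phi_1(\lambda_jx)|^2\lesssim1$. Hence $\|f\|\lesssim1$. On the other hand, $|\phi_1(\lambda_jx+\mathbf e)|\gtrsim1$ for all these $j$ when $|x|\le2^{-\ell}$. Thus $\|T_\sigma f\|^2\gtrsim(1/\rho-1)\ell$, which is unbounded.

\emph{Step 5: $\alpha\le\rho s_p$ and $p\le1$.} Here $n_*=\alpha-d/p+\rho d$. In Example B,
$$\|h_j\|\approx2^{j(\alpha-d/p)},\qquad T_{b_j^0}h_j=\check\chi(\lambda_j\,\cdot).$$
If $2^{k+1}\le c\lambda_j$, then $\Delta_k[\check\chi(\lambda_j\,\cdot)]=\lambda_j^{-d}\varphi_k$. It follows that $\|\check\chi(\lambda_j\,\cdot)\|\gtrsim2^{-j\rho d}$; for $\rho=0$ this is trivial. So the operator with symbol $2^{jn}b_j^0$ has norm $\gtrsim2^{j(n-n_*)}$, and $n\le n_*$ is necessary.

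Suppose moreover that $\alpha=\rho s_p$ and that (b) fails. Then $\alpha=s_p$ and $\rho>0$. We have $2^{k\alpha}\|\varphi_k\|_p\approx1$, and for large $j$ there are $\approx j$ indices $k$ with $2^{k+1}\le c\lambda_j$. By the reverse Minkowski inequality in $L_{p/2}$, the lower bound improves by a factor $j^{1/2}$. This excludes $n=n_*$.

\emph{Step 6: $\alpha\le0$, and either $p>1$ or $p=\rho=1$.} These are the remaining cases. We must exclude $n=n_*=\alpha-\kappa$, and then larger orders are excluded too. Use Example A, but if $p<2$ replace all the signs, in $b_j$ and in $P_K$, by $+1$. Then
$$T_{b_j^0}h_j=R_j^{d/2}\phi,\qquad\|h_j\|_p\lesssim2^{-j\kappa}R_j^{d/2}.$$
For $1<p<2$ the last bound is the usual $L_p$-estimate of the Dirichlet kernel. Put
$$f=\sum_{j=1}^J2^{j(\kappa-\alpha)}R_j^{-d/2}h_j,\qquad\sigma=\sum_{j=1}^J2^{jn_*}b_j^0 .$$
Then $T_\sigma f=J\phi$. By \eqref{embed}, $\|f\|\lesssim J^{1/(p\wedge2)}$. If $\rho=1$, then $|h_j|=|\phi|$, so that $\|f\|\lesssim J^{1/2}$. In each case $\|T_\sigma f\|/\|f\|\to\infty$ as $J\to\infty$.
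\end{proof}

Taking $\rho=1$ and $n=0$ gives the following.

\begin{cor}
Let $0<p\le\infty$. The class $S^0_{1,1}$ acts on $F_p^{\alpha,c}(\R,\M)$ if and only if $\alpha>d(1/p-1)_+$.
\end{cor}

\section{Applications}\label{sec-app}

We call $(n,\rho,\delta,p,\alpha)$ \emph{admissible} if it satisfies the condition of Theorem \ref{thm-regular} when $\delta<1$, or that of Theorem \ref{thm-forbidden} when $\delta=1$.

\subsection{The usual tori}
We regard functions on $\T$ as $1$-periodic functions on $\R$. The space $F_p^{\alpha,c}(\T,\M)$ is defined as in Section \ref{sec-prelim}, with convolutions over $\R$ and with norms taken in $L_p(L_\infty(\T)\overline\otimes\M)$. Test functions are now smooth and periodic. The toroidal class $S^n_{\rho,\delta}(\T\times\Z)$ is defined by \eqref{def-S}, with differences in $m\in\Z$ in place of derivatives in $\xi$. The associated operator is
$$T_\sigma^cf(x)=\sum_{m\in\Z}\sigma(x,m)\widehat f(m)e^{2\pi\ii m\cdot x}.$$

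\begin{thm}\label{thm-tori}
If $(n,\rho,\delta,p,\alpha)$ is admissible, then $S^n_{\rho,\delta}(\T\times\Z)$ acts on $F_p^{\alpha,c}(\T,\M)$.
\end{thm}

\begin{proof}
Every toroidal symbol is the restriction of a symbol in $S^n_{\rho,\delta}$ that is periodic in $x$. This is \cite[Theorem 4.5.3]{RT}; the operator-valued version is in \cite[Section 6]{XX2}. The two symbols give the same operator on periodic functions.

Lemmas \ref{lem-local} and \ref{lem-pieces} are pointwise statements about bounded functions, so they remain valid, and the $u_{k,j}$ are periodic. Inequality \eqref{dualmax} passes to periodic $a_j$: apply it to $a_j\mathbf 1_{[-M,M]^d}$, normalize, and let $M\to\infty$. The other integrations in the sufficiency proofs use only H\"older's and Minkowski's inequalities, dyadic cubes of side at most one, and the identity $\int_{\T}k*F=\int_{\R}k\int_{\T}F$. In Proposition \ref{prop-shift} one adds $\e e$ to $|u_0|^2$. With these changes the proofs apply to $\T$.
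\end{proof}

\subsection{The quantum tori}
Let $\theta$ be a real skew symmetric $d\times d$ matrix, $d\ge2$. The quantum torus $\T_\theta$ is the von Neumann algebra generated by unitaries $U_1,\dots,U_d$ with $U_kU_j=e^{2\pi\ii\theta_{kj}}U_jU_k$, in the representation given by the tracial state with $\tau(U^m)=0$ for $m\ne0$. Here $U^m=U_1^{m_1}\cdots U_d^{m_d}$. The trace preserving automorphisms $\pi_x(U^m)=e^{2\pi\ii m\cdot x}U^m$ define the partial derivations on $\T_\theta$.

Following the transference method of \cite{CXY,XXY}, put $\widetilde y(x)=\pi_x(y)$ and
$$\|y\|_{F_p^{\alpha,c}(\T_\theta)}=\|\widetilde y\|_{F_p^{\alpha,c}(\T,\T_\theta)}.$$
For $1\le p<\infty$ this gives the spaces of \cite{XXY}. It is shown there that the mixture space $F_p^0(\T_\theta)$ equals $L_p(\T_\theta)$ for $1<p<\infty$.

A function $\sigma:\Z\to\T_\theta$ belongs to $S^n_{\rho,\delta}(\T_\theta)$ if $\widetilde\sigma(x,m)=\pi_x(\sigma(m))$ belongs to $S^n_{\rho,\delta}(\T\times\Z)$. This is the class used in \cite{XX2}. The operator $T^c_\sigma$ is given by $T_\sigma^cU^m=\sigma(m)U^m$.

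\begin{thm}\label{thm-quantum}
\begin{enumerate}[\rm(i)]
\item If $(n,\rho,\delta,p,\alpha)$ is admissible, then $S^n_{\rho,\delta}(\T_\theta)$ acts on $F_p^{\alpha,c}(\T_\theta)$.
\item Let $\delta<1$ and $1<p<\infty$. If both $\sigma$ and $\sigma'(m)=(U^m)^*\sigma(m)U^m$ belong to $S^{-\kappa}_{\rho,\delta}(\T_\theta)$, then $T_\sigma^c$ is bounded on $L_p(\T_\theta)$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\widetilde{T_\sigma^cy}=T^c_{\widetilde\sigma}\widetilde y$, part (i) follows from Theorem \ref{thm-tori}. In (ii), the map $y\mapsto(T_\sigma^c(y^*))^*$ has the symbol $\sigma'(-m)^*$. So (i) shows that $T^c_\sigma$ is bounded on both the column and the row space, hence on $F_p^0(\T_\theta)$.
\end{proof}

The assumption on $\sigma'$ cannot be omitted, even for regular symbols.

\begin{prop}
Suppose that $\theta$ has an irrational entry. Let $0<\delta\le1$ and $1<p<\infty$, $p\ne2$. Then $S^0_{1,\delta}(\T_\theta)$ does not act on $L_p(\T_\theta)$.
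\end{prop}

\begin{proof}
Suppose that it does. As in Lemma \ref{lem-Baire}, the operator norms are then bounded on bounded sets of symbols. Let $y_j,v_j$, $1\le j\le J$, be polynomials in the $U^m$ with $\|v_j\|\le1$. For a positive integer $M$ put $V=U_1^M$ and
$$\sigma(m)=\sum_{j=1}^J\chi\Big(\frac m{4^jM}-\mathbf e\Big)v_j .$$
Once $M^\delta$ exceeds the degrees of the $v_j$, Bernstein's inequality shows that $\sigma$ lies in a bounded subset of $S^0_{1,\delta}(\T_\theta)$ independent of $J$, $M$ and the $v_j$. For large $M$, the operator $T^c_\sigma$ maps $\sum_jy_jV^{4^j}$ to $\sum_jv_jy_jV^{4^j}$.

By Dirichlet's approximation theorem we can let $M\to\infty$ in such a way that $M\theta_{1k}\to0$ modulo $1$ for every $k$. For each polynomial $y$ we then have $\|Vy-yV\|\to0$, and $\tau(yV^l)=0$ for $l\ne0$ and large $M$. So the $*$-moments of $\sum_jy_jV^{4^j}$ converge to those of $\sum_jy_jz^{4^j}$, where $z$ is the variable on the unit circle. These operators are uniformly bounded, so their $L_p$-norms converge too. The same holds with $v_jy_j$ in place of $y_j$. Therefore
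$$\Big\|\sum_jv_jy_jz^{4^j}\Big\|_{L_p(\mathbb T;L_p(\T_\theta))}\le C\,\Big\|\sum_jy_jz^{4^j}\Big\|_{L_p(\mathbb T;L_p(\T_\theta))}.$$
By Kaplansky's density theorem this extends to all $y_j,v_j\in\T_\theta$ with $\|v_j\|\le1$.

Two generators with irrational $\theta_{kl}$ generate a factor of type II$_1$, so $\T_\theta$ contains matrix units of size $J$. The choice $y_j=e_{jj}$, $v_j=e_{1j}$ gives $J^{1/2}\le CJ^{1/p}$. The choice $y_j=e_{1j}$, $v_j=e_{j1}$ gives $J^{1/p}\le CJ^{1/2}$. Since $p\ne2$, one of these fails for large $J$.
\end{proof}

\end{document}
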